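\documentclass[12pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\title{The trade-off between time and size\\ for separation automata in parity games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Even}{\mathrm{EvenCycles}}
\newcommand{\Odd}{\mathrm{OddCycles}}
\newcommand{\Pos}{\mathrm{PosLoops}}
\newcommand{\Neg}{\mathrm{NegLoops}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\maketitle

\begin{abstract}
A separation automaton reads a play of a parity game with $n$ nodes and recognizes which player is following a memoryless winning strategy. Kozachinskiy and Vyalyi proposed to study the size of such automata when they have to accept within $t$ moves. They proved an exponential lower bound for $t$ polynomially smaller than $n^{5/4}$ and left larger $t$ open.

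We solve this problem up to a polylogarithmic factor in the exponent. The optimal number of states is $\exp(\widetilde\Theta(n^2/t))$, for all $2n\le t\le n^2$ and for any number of priorities from $2$ to $\mathrm{poly}(n)$. Time $n^{2-\varepsilon}$ therefore requires exponentially many states. On the other hand, we achieve time $n^{2+\varepsilon}$ with $n^{O(\log n)}$ states. The lower bound uses a minimal fragment argument from extremal combinatorics. The upper bound rests on a streaming version of the Erd\H{o}s--Szekeres theorem. For the mean-payoff condition on the loops of a play, our method gives exponential lower bounds for every polynomial $t$.
\end{abstract}

\section{Introduction}

A finite automaton that separates two languages of infinite words spends two resources: the number of its states, and the number of letters it reads before accepting. An automaton with a deadline is the same thing as a deterministic streaming algorithm for a promise problem. The problem is unusual in that a longer stream makes it \emph{easier}, because the evidence for the correct answer accumulates. So one can ask how much memory can be saved by waiting.

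In this paper we answer this question for the automata which underlie the quasi-polynomial algorithms for parity games. The question comes from Kozachinskiy and Vyalyi~\cite{KV}, who approached it through multi-party communication complexity. Their argument builds two words whose runs meet at every border between the inputs of two parties. Such a meeting is expensive, since the two words must share all the nodes that the automaton remembers at that moment. We show how to take these nodes back once the automaton has forgotten them. Then we construct a new separation automaton which shows that the resulting bound is nearly optimal.

Before stating the results we recall the setting.

\subsection{Parity games}

A parity game is played on a directed graph with $n$ nodes, whose edges carry \emph{priorities} from $\{1,\dots,d\}$. Every node has an outgoing edge and belongs to one of two players, Even and Odd. The owner of the current node chooses the next edge, and this produces an infinite path. Even wins if the largest priority seen infinitely often is even. One may assume that $d$ is polynomial in $n$.

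The winner always has a \emph{memoryless} winning strategy~\cite{EJ,Mos}. After deleting the edges that such a strategy does not use, the largest priority on every reachable cycle has the parity of the winner. The following result exploits this fact.

\begin{theorem}[Calude et al.~\cite{CJKLS}]
Parity games can be solved in time $n^{O(\log d)}$.
\end{theorem}

Recently, polynomial-time algorithms have been announced; see~\cite{Comin} and the references there. They work with the whole graph. Our subject is an observer who sees just one play.

\subsection{Separation approach and the time restriction}

Call a graph \emph{even} (\emph{odd}) if the largest priority on each of its cycles is even (odd). We write a path as a word $(v_1,l_1)(v_2,l_2)\dots$, where $l_i$ is the priority of the edge $(v_i,v_{i+1})$. Infinite paths in even and odd graphs form the languages $\Even_{n,d}$ and $\Odd_{n,d}$. A \emph{separation automaton} is a deterministic automaton that reaches an accepting state on all words of the first language and on no word of the second. Taking the product with such an automaton turns a parity game into a reachability game.

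Boja\'nczyk and Czerwi\'nski~\cite{BC} observed that the heart of~\cite{CJKLS} is a separation automaton with $n^{O(\log d)}$ states. They used larger languages, which constrain only the \emph{loops} of a path, that is, its parts between two visits to the same node. Czerwi\'nski et al.~\cite{CDFJLP} passed to the languages defined by cycles. They proved a quasi-polynomial lower bound for automata that satisfy a stronger separation requirement.

Following~\cite{KV}, we say that a separation automaton works \emph{in time $t$} if it accepts every word of $\Even_{n,d}$ within $t$ letters. Let $Q(n,d,t)$ be the least number of states of such an automaton.

\begin{theorem}[Kozachinskiy and Vyalyi~\cite{KV}]\label{thm:KV}
$\log Q(n,2,t)=\Omega(n^5/t^4)$.
\end{theorem}

This says nothing for $t\ge n^{5/4}$, and we know of no later improvement. As for upper bounds, one can wait for the first repeated node, which takes time $n+1$ and $\exp(O(n\log d))$ states. For $d=2$ there is an automaton with $O(n)$ states and time $O(n^2)$, and any separation automaton with $q$ states works in time $qn$ (see~\cite{KV} for both facts). For the automaton of~\cite{CJKLS} this guarantees only quasi-polynomial time. The goal set in~\cite{KV} was to extend Theorem~\ref{thm:KV} to super-quadratic $t$, necessarily with more priorities.

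\subsection{Our contribution}

We determine $\log Q(n,d,t)$ up to a polylogarithmic factor.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $2n\le t\le n^2$, and put $L=\log(t/n)$. Then
\[
\Omega\left(\frac{n^2}{t}\cdot\frac1{L^3}\right)\ \le\ \log Q(n,d,t)\ \le\ O\left(\frac{n^2}{t}\cdot L^2(L+\log d)\right).
\]
\end{theorem}

Since $L\le t/n$, the lower bound contains Theorem~\ref{thm:KV} in this range. It extends exponential bounds to all $t\le n^{2-\varepsilon}$. The upper bound shows that two priorities are almost as hard as polynomially many. In particular, the extension to super-quadratic time sought in~\cite{KV} does not exist. For such times we can even match the worst-case size $n^{O(\log n)}$ of the automaton of Calude et al.

\begin{theorem}\label{thm:fast}
For all $n,d\ge2$ and $0<\varepsilon\le1$ there is a separation automaton that works in time $n^{2+\varepsilon}$ and has $n^{O(\varepsilon^{-1}\log(nd))}$ states. It reads only the priorities.
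\end{theorem}

Here $\varepsilon$ may depend on $n$. With $\varepsilon=1/\log^2n$ we get time $(1+o(1))n^2$ and quasi-polynomial size. No automaton that reads only the priorities, whatever its size, works in time $n^2-1$. Indeed, the sequence $(1^{n-1}2)^{n-1}1^{n-1}$ occurs along an even cycle of length $n$. It also occurs in the odd graph made of a path with priorities $2$ and a loop of priority $1$ at each of its $n$ nodes.

Our lower bound method does not itself stop at $n^2$. To show this we apply it to mean-payoff games, where priorities are replaced by integer weights from $[-W,W]$. Let $\Pos_{n,W}$ ($\Neg_{n,W}$) consist of the infinite words in which every loop has positive (negative) total weight.

\begin{theorem}\label{thm:mp}
$\Pos_{n,W}$ can be separated from $\Neg_{n,W}$ in time $O(n^2W)$ with $O(nW)$ states. If an automaton with $Q$ states separates them in time $t$, where $2\le t\le W/4$, then
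\[
\log Q\ge\Omega\left(\frac{n}{\log^2t}\right)-O(\log(nt)).
\]
\end{theorem}

The first statement is the usual counter construction (compare~\cite{CFGO}). Take $W=4n^c$ for any constant $c\ge1$. Then polynomially many states suffice for time $O(n^{c+2})$, while time $n^c$ requires $\exp(\Omega(n/\log^2n))$ states. This is nearly the cost of remembering the whole path up to its first repeated node.

Two questions remain open. One is the exact polylogarithmic factor in Theorem~\ref{thm:main}. The other is whether Theorem~\ref{thm:mp}, which we prove for loops in the style of~\cite{BC}, also holds for the languages defined by cycles.

\subsection{Auxiliary results}

Both lower bounds come from one statement about random colorings. Let the elements of a finite set $V$ get independent colors $\chi(v)$, drawn from a distribution $\nu$ on a finite set. Let $\Gamma$ be a set of colors. Suppose that each $\gamma\in\Gamma$ has a \emph{substitute} $\rho(\gamma)\notin\Gamma$ such that
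\begin{equation}\label{eq:ratio}
\nu(\rho(\gamma))\le\nu(\gamma)/16.
\end{equation}
Different colors may have the same substitute. A \emph{pattern} is a partial function $\varphi$ from $V$ to $\Gamma$. It \emph{fits} $\chi$ if $\chi(v)\in\{\varphi(v),\rho(\varphi(v))\}$ for all $v\in\dom\varphi$. In this case its \emph{debt} is the set of $v\in\dom\varphi$ with $\chi(v)\ne\varphi(v)$.

\begin{theorem}\label{thm:debt}
Let $K$ be a positive integer and let $\F$ be a family of patterns, each defined on at most $2K$ elements. With probability at least $1-4^{-K}$ the following holds. If a pattern from $\F$ fits $\chi$ with debt $D$, then some pattern from $\F$ fits $\chi$ with a debt $D'\subseteq D$ of size at most $K$.
\end{theorem}

The proof, in Section~\ref{sec:debt}, adapts the minimal fragment argument of Park and Pham~\cite{PP}, which grew out of the work of Alweiss, Lovett, Wu and Zhang on sunflowers~\cite{ALWZ}. What we add is its recursive use along the run of an automaton. Apart from~\cite{KV}, the closest lower bounds known to us are those for deterministic streaming algorithms that estimate the number of distinct elements~\cite{CK} or the length of the longest increasing subsequence~\cite{GG}.

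For the upper bounds we need another result. Consider positions $1,\dots,N$ and priorities $p_1,\dots,p_{N-1}\in\{1,\dots,d\}$, where $p_s$ stands between positions $s$ and $s+1$. For $u<s$ let
\[
M(u,s)=\max\{p_u,\dots,p_{s-1}\}.
\]
A set of positions is an \emph{even chain} if $M(u,s)$ is even for any two of its elements $u<s$. \emph{Odd chains} are defined likewise. Chains are close relatives of the witnesses used in~\cite{CJKLS}. The relation ``$u<s$ and $M(u,s)$ is even'' is transitive, and so is its odd counterpart. As in the Erd\H{o}s--Szekeres theorem~\cite{ES}, it follows that there are an even and an odd chain whose sizes have product at least $N$. We show that almost as much can be certified in small space.

\begin{theorem}\label{thm:stream}
For all $N,d\ge2$ and $0<\eta<1$ there is a deterministic algorithm that reads $p_1,\dots,p_{N-1}$ once, keeps $O(\eta^{-1}\log N\log(Nd))$ bits, and outputs two integers $e$ and $o$ with the following properties. There is an even chain of size $e$, there is an odd chain of size $o$, and
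\[
eo\ge N^{1-\eta}.
\]
\end{theorem}

We prove this in Section~\ref{sec:stream}. The rule by which the algorithm compresses old data is borrowed from the exponential histograms of Datar, Gionis, Indyk and Motwani~\cite{DGIM}.

\section{Preliminaries}

Logarithms are binary, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ in the statements of our theorems are absolute. We write $[n]=\{1,\dots,n\}$, and all intervals consist of integers. A \emph{dyadic interval of level $j$} is an interval $[i2^j,(i+1)2^j-1]$. For $j\ge1$ it consists of two dyadic intervals of level $j-1$, its \emph{halves}.

We use one form of the Chernoff bound: a binomial random variable with mean $\mu$ is smaller than $\mu/2$ with probability at most $\exp(-\mu/8)$.

\subsection{Separation automata}

All automata are finite and deterministic. For an automaton $\A$ we denote its initial state by $q_{start}$, and the state it reaches from $q$ on a finite word $w$ by $\delta_\A(q,w)$. Let $X$ and $Y$ be disjoint sets of infinite words. We say that $\A$ \emph{separates $X$ from $Y$ in time $t$} if it has a state $q_{accept}$ such that
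\begin{itemize}
\item $\delta_\A(q_{start},w)=q_{accept}$ whenever $w$ is a prefix of a word from $X$ and $|w|\ge t$;
\item $\delta_\A(q_{start},w)\ne q_{accept}$ whenever $w$ is a prefix of a word from $Y$.
\end{itemize}

\subsection{Languages of plays}

As in~\cite{KV}, a \emph{game graph} is a directed graph on $[n]$ with edge priorities from $[d]$, in which every node has an outgoing edge. An edge may join a node to itself, but there are no parallel edges. The languages $\Even_{n,d}$ and $\Odd_{n,d}$ over $[n]\times[d]$ consist of the infinite paths in even and odd game graphs. In an even (odd) graph the largest priority on any closed walk is even (odd), since every edge of a closed walk lies on a cycle inside that walk.

\begin{proposition}[{\cite[Proposition 11]{KV}}]\label{prop:linear}
Every automaton that separates $\Even_{n,2}$ from $\Odd_{n,2}$ has more than $n$ states.
\end{proposition}

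A word $(v_1,l_1)(v_2,l_2)\dots$ over $[n]\times[-W,W]$ belongs to $\Pos_{n,W}$ if $l_i+\dots+l_{j-1}>0$ for all $i<j$ with $v_i=v_j$. It belongs to $\Neg_{n,W}$ if all these sums are negative.

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

It is enough to consider $d=2$. Let $\A$ be an automaton over $[n]\times\{1,2\}$ with $Q$ states. We look for a long path in an even graph and a path in an odd graph that bring $\A$ to the same state. Our two graphs have the same shape as those in~\cite{KV}; the paths are found in a different way.

Put $n'=\lfloor n/2\rfloor$ and $V=[n']$, and let $\#_r$ be the letter $(n'+r,2)$. Our main lemma is the following.

\begin{lemma}\label{lem:main}
Let $h\ge1$ and $K\ge10$ be integers such that
\begin{equation}\label{eq:param}
128h^22^hK\le n'\qquad\text{and}\qquad 2nQ\le2^K.
\end{equation}
Put $R=16h2^h$. There are pairwise disjoint sets $Y_1,\dots,Y_R\subseteq V$, a linear order $\prec$ on $V$, and words $f^1,\dots,f^R,g^1,\dots,g^R$ over $V\times\{1\}$, each of length $K2^h$, such that
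\begin{itemize}
\item all nodes of $f^r$ belong to $Y_r$;
\item the nodes of $g^r$ strictly increase with respect to $\prec$;
\item the words $f=f^1\#_1f^2\dots\#_{R-1}f^R$ and $g=g^1\#_1g^2\dots\#_{R-1}g^R$ satisfy $\delta_\A(q_{start},f)=\delta_\A(q_{start},g)$.
\end{itemize}
\end{lemma}

Note that $R\le n'$, so the letters $\#_r$ belong to the alphabet. Let us first derive the lower bound from the lemma.

Define a graph $G_{odd}$ as follows. Inside each $Y_r$ draw all edges, including those from a node to itself, with priority $1$. For $r<R$ draw all edges from $Y_r$ to $n'+r$ with priority $1$, and all edges from $n'+r$ to $Y_{r+1}$ with priority $2$. Join every remaining node to itself with priority $1$. No edge of priority $2$ lies on a cycle, so $G_{odd}$ is odd. Hence $f$ is a prefix of a word from $\Odd_{n,2}$.

In the second graph $G_{even}$, draw an edge of priority $1$ from $u$ to $v$ whenever $u\prec v$. Add all edges from $V$ to $[n]\setminus V$ with priority $1$, and all edges in the opposite direction with priority $2$. The edges of priority $1$ form an acyclic graph, so $G_{even}$ is even. Hence $g$ is a prefix of a word from $\Even_{n,2}$.

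Since $|g|\ge RK2^h$, the lemma implies that $\A$ does not separate the two languages in time $16hK4^h$.

Now suppose that $\A$ separates them in time $t$. Let $h$ be the least positive integer with $2^h/h\ge48t/n$. Then $h=O(L)$ and $2^h<96ht/n$, so
\[
\kappa:=\frac{n'}{128h^22^h}=\Omega\left(\frac{n^2}{tL^3}\right).
\]
Put $K=\lfloor\kappa\rfloor$. If $K<10$, the required bound follows from $Q\ge2$. Otherwise $K\ge\kappa/2$, and because $n'\ge n/3$ we have
\[
16hK4^h\ge\frac{n'2^h}{16h}\ge t.
\]
So the second condition in~\eqref{eq:param} must fail. By Proposition~\ref{prop:linear} we obtain $Q^3\ge2nQ>2^K$, and thus $\log Q\ge\kappa/6$.

\subsection{Proof sketch of Lemma~\ref{lem:main}}

The difficulty is that $f^r$ has to use the small set $Y_r$ over and over, while $g^r$ may not repeat a single node.

We divide the time into $2^h$ \emph{slots}. The nodes outside the sets $Y_r$ will be called \emph{spare}, and each of them is assigned to a random slot. For each dyadic interval of slots we build a word over $Y_r$ together with a repetition-free twin that has the same effect on $\A$. The twin consists of spare nodes standing in their own slots and of at most $K$ nodes of $Y_r$, its debt. One can think of the debt as the nodes that $\A$ may still remember.

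For a single slot the word is its own twin. For a longer interval we treat the first half, and then treat the second half without using the debt of the first. The two twins together have no repetitions, but their debt may have size $2K$. Theorem~\ref{thm:debt} brings it back to $K$. Its error probability is small enough for a union bound over all pairs of states. Every level of the recursion has its own supply of spare nodes, so that only $2K$ nodes matter in each application of the theorem.

\subsection{Proof of Lemma~\ref{lem:main}}

Color the nodes of $V$ independently, using two kinds of colors:
\begin{itemize}
\item \emph{main} colors $r\in[R]$, each with probability $1/(2R)=1/(32h2^h)$;
\item \emph{spare} colors $(j,\tau)\in[h]\times[0,2^h-1]$, each with probability $1/(2h2^h)$.
\end{itemize}
We call $j$ the \emph{level} and $\tau$ the \emph{slot} of the color $(j,\tau)$. Let $Y_r$ be the set of nodes of color $r$.

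Let $r\in[R]$, and let $I\subseteq[0,2^h-1]$ be a dyadic interval of level $j$. An \emph{$I$-sequence} is a lexicographically increasing sequence of $K2^j$ pairs $(\tau_i,v_i)\in I\times V$ in which all nodes $v_i$ are distinct. It \emph{leads from $q$ to $q'$} if $\delta_\A(q,(v_1,1)(v_2,1)\dots)=q'$. It is an \emph{$(r,I)$-schedule} if every $v_i$ has either color $r$ or a color $(j',\tau_i)$ with $j'\le j$. The \emph{debt} of a schedule is the set of its nodes of color $r$.

\begin{proposition}\label{prop:coloring}
There is a coloring with the following properties.
\begin{description}
\item[\textup{(a)}] $|Y_r|\ge(h+1)K$ for all $r$.
\item[\textup{(b)}] Let $I$ have level $j\ge1$. Suppose that an $(r,I)$-schedule leads from $q$ to $q'$, uses no colors of level $j$, and has a debt $D$ of size at most $2K$. Then some $(r,I)$-schedule leads from $q$ to $q'$ and has a debt $D'\subseteq D$ of size at most $K$.
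\end{description}
\end{proposition}

\begin{proof}
By~\eqref{eq:param} the mean of $|Y_r|$ is at least $4hK\ge2(h+1)K$. So (a) fails with probability at most $R\exp(-hK/2)\le16h2^h\exp(-5h)<1/4$.

For (b), fix $r,I,q,q'$. Condition on the set $V_0$ of nodes with spare colors of levels below $j$, and on the colors of these nodes. The colors on $V\setminus V_0$ are still independent and identically distributed, and the ratios between their probabilities have not changed. Hence~\eqref{eq:ratio} holds for
\[
\Gamma=\{(j,\tau):\tau\in I\},\qquad\rho(j,\tau)=r.
\]
Consider all $I$-sequences leading from $q$ to $q'$ in which every node from $V_0$ is paired with the slot of its color and at most $2K$ nodes lie outside $V_0$. Each of them defines a pattern, which maps its nodes $v_i\notin V_0$ to $(j,\tau_i)$. The family $\F$ of these patterns does not depend on the colors of $V\setminus V_0$.

One of these sequences is an $(r,I)$-schedule exactly when its pattern fits the coloring, and then the two notions of debt agree. Moreover, every schedule in the hypothesis of (b) is one of these sequences. By Theorem~\ref{thm:debt}, property (b) fails for the given $r,I,q,q'$ with probability at most $4^{-K}$. There are at most $R2^hQ^2\le n^2Q^2\le4^K/4$ such quadruples. So (a) and (b) hold together with positive probability.
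\end{proof}

We fix this coloring for the rest of the section.

\begin{proposition}\label{prop:induction}
Let $I$ have level $j$, let $q$ be a state, and let $Y\subseteq Y_r$ have at least $(j+1)K$ elements. There are a word $w$ of length $K2^j$ over $Y\times\{1\}$ and an $(r,I)$-schedule that leads from $q$ to $\delta_\A(q,w)$ and has a debt $D\subseteq Y$ of size at most $K$.
\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$, list $K$ nodes of $Y$ in increasing order and use this list for both the word and the schedule.

For $j\ge1$, apply the induction hypothesis to the first half of $I$, to $q$ and to $Y$. This gives a word $w_1$ and a schedule with debt $D_1$. Since $|Y\setminus D_1|\ge jK$, we can apply it again to the second half of $I$, to $\delta_\A(q,w_1)$ and to $Y\setminus D_1$. This gives a word $w_2$ and a schedule with debt $D_2$.

The two schedules share no node of color $r$, because $D_1\cap D_2=\varnothing$. They share no spare node, because its slot lies in only one half of $I$. So their concatenation is an $(r,I)$-schedule leading from $q$ to $\delta_\A(q,w_1w_2)$. It uses no colors of level $j$ and has debt $D_1\cup D_2$. Put $w=w_1w_2$ and apply property (b).
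\end{proof}

We can now construct $f^r$ and $g^r$ for $r=1,\dots,R$ in turn. Apply Proposition~\ref{prop:induction} to $I=[0,2^h-1]$, to $Y=Y_r$ and to $q=\delta_\A(q_{start},f^1\#_1\dots f^{r-1}\#_{r-1})$. Let $f^r$ be the resulting word, and let $g^r$ list the nodes of the resulting schedule, each with priority $1$. The first and the third condition of Lemma~\ref{lem:main} hold by construction.

Across all $R$ schedules, each node is paired with at most one slot. Indeed, a spare node is always paired with the slot of its color, and a node of $Y_r$ occurs at most once, namely in the $r$th schedule. Give slot $0$ to the nodes that do not occur at all. Let $\prec$ compare nodes first by their slots and then as integers. Every $g^r$ increases in this order, which proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:debt}}\label{sec:debt}

Fix a linear order on $\F$. We say that a pattern \emph{agrees} with a coloring if it fits with empty debt. Call $\chi$ \emph{bad} if the conclusion of the theorem fails for it. We will encode each bad coloring by a much more probable coloring and a little extra information.

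Let $\chi$ be bad. Take a pattern for which the conclusion fails, and consider the fitting patterns from $\F$ whose debts are contained in its debt. Choose among them a pattern $\varphi$ whose debt $D$ is minimal under inclusion. Then $|D|>K$. Recolor every $v\in D$ with $\varphi(v)$ and call the new coloring $\chi'$. By~\eqref{eq:ratio},
\[
\Pr[\chi]\le16^{-K}\Pr[\chi'].
\]

The pattern $\varphi$ agrees with $\chi'$. Let $\psi$ be the first pattern of $\F$ that agrees with $\chi'$; it depends on $\chi'$ alone. For $v\in\dom\psi\setminus D$ we have $\chi(v)=\psi(v)$. For $v\in\dom\psi\cap D$ we have $\chi(v)=\rho(\chi'(v))=\rho(\psi(v))$. Thus $\psi$ fits $\chi$ with debt $\dom\psi\cap D$. The minimality of $D$ gives $D\subseteq\dom\psi$.

Consequently, for a given $\chi'$ there are at most $2^{2K}$ possibilities for $D$. The pair $(\chi',D)$ determines $\chi$: one replaces the colors on $D$ by their substitutes. So the bad colorings have total probability at most
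\[
\sum_{\chi'}2^{2K}\cdot16^{-K}\Pr[\chi']=4^{-K}.\tag*{\qedsymbol}
\]

\section{Proof of Theorem~\ref{thm:stream} and of the upper bounds}\label{sec:stream}

With enough memory the sizes of the largest chains are easy to compute. Split an interval of positions at its largest priority. If that priority is even, the even chains of the two parts can be joined, while for odd chains we take the better part. If it is odd, the roles are exchanged. In both cases the product $eo$ for the whole interval is at least the sum of the products for the parts. This recursion can be evaluated from left to right with a stack, but the stack may have $d$ entries.

We will compress short stretches of the stack. The trouble is that a later priority may cut a compressed stretch at an unknown place. Discarding the stretch would be too wasteful, because a few increasing priorities could then destroy most of the stack. The proof has four steps.

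\textbf{Step 1.} We describe the algorithm. When a stretch may have been cut, its additive contribution is passed on at once. The rest of it stays in the stack as a \emph{ghost}.

\textbf{Step 2.} We check that the reported chains exist (Lemma~\ref{lem:sound}).

\textbf{Step 3.} We show that ghosts cause only a second-order loss in the product $eo$. The concavity of $x^{1-\eta}$ pays for it (Lemma~\ref{lem:product}).

\textbf{Step 4.} We turn the algorithm into separation automata.

\subsection{The algorithm}

Put $\theta=\eta/2$ and $p_N=\infty$. The algorithm works in rounds $s=1,\dots,N$. Before round $s$ it holds a list of \emph{pieces}, whose intervals partition $[1,s-1]$ from left to right. A piece consists of
\begin{itemize}
\item an interval $J$ of positions, whose size is the \emph{length} of the piece;
\item the \emph{height} $\max_{i\in J}p_i$;
\item a type, which is \emph{simple}, \emph{compound} or \emph{ghost};
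\item non-negative integers $a,b,a',b'$, which define the \emph{map} of the piece,
\[
\Phi(e,o)=\bigl(\max\{e+a,b\},\ \max\{o+a',b'\}\bigr).
\]
\end{itemize}

To \emph{merge} two consecutive pieces with maps $\Phi_1,\Phi_2$, we replace them by a compound piece on the union of their intervals, with the map $\Phi_1\circ\Phi_2$. Its numbers are
\begin{equation}\label{eq:merge}
a=a_1+a_2,\qquad b=\max\{b_1,a_1+b_2\},
\end{equation}
and likewise for $a',b'$.

At the end of a round, every ghost will be immediately followed by a simple piece. These two pieces together form a \emph{unit}. Every other piece is a unit by itself.

\medskip
\textbf{Description of round $s$.} The algorithm works with an interval $B$, the \emph{block}, and a pair $(e,o)$.
\begin{enumerate}
\item Set $B=\{s\}$ and $(e,o)=(1,1)$.
\item While the list is non-empty and its last piece has height at most $p_s$, remove that piece, add its interval to $B$, and apply its map to $(e,o)$. After this, if $s=N$, output $(e,o)$ and stop.
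\item If the list now ends with a compound piece, replace $(e,o)$ by $(e+a,o+a')$, using the numbers of that piece. Then set its numbers $a,a'$ to zero and change its type to ghost.
\item Append a simple piece with interval $B$ and with $(b,b')=(e,o)$. Set $(a,a')=(e,0)$ if $p_s$ is even, and $(a,a')=(0,o)$ if $p_s$ is odd.
\item While there are two consecutive units whose total length is at most $\theta$ times the total length of the units after them, merge all pieces of these two units into one.
\end{enumerate}

Two properties follow directly from this description. First, the height of a simple piece is attained at the last element of its interval. Second, by line~5,
\begin{equation}\label{eq:light}
\text{if a compound piece of length $x$ is last in line 2 or 3, then }x\le\theta|B|.
\end{equation}

\subsection{The chains exist}

\begin{lemma}\label{lem:sound}
If the algorithm outputs $(e,o)$, then there are an even chain of size $e$ and an odd chain of size $o$. All numbers $a,b,a',b',e,o$ that occur are at most $N$.
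\end{lemma}

\begin{proof}
By symmetry we treat only even chains. Let $a_j,b_j$ be the numbers of the $j$th piece, and put $A_j=a_1+\dots+a_j$ and $A_0=0$. We claim that the following holds before round $s$.
\begin{description}
\item[\textup{(i)}] For each $j\ge0$, some even chain consists of $s$ and of $A_j$ positions from the first $j$ pieces.
\item[\textup{(ii)}] For each $j\ge1$, some even chain of size $A_{j-1}+b_j$ ends in the $j$th piece.
\end{description}
This is trivial for $s=1$. Assume it for $s$, and let $k$ denote the current number of pieces. Throughout lines 1--3,
\begin{equation}\label{eq:block}
\text{some even chain of size $A_k+e$ ends in $B$.}
\end{equation}
Indeed, after line~1 this is (i). A removal in line~2 replaces $A_k+e$ by $\max\{A_k+e,A_{k-1}+b_k\}$, and the second option is covered by (ii). Line~3 does not change $A_k+e$. For $s=N$ the list becomes empty, so \eqref{eq:block} gives the required chain.

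Let $s<N$, and let $k$ be the number of pieces just before line~4. After that line, (ii) holds for the new piece by~\eqref{eq:block}, and it is unchanged for the others. Let us check (i) with $s+1$ in place of $s$. The case $j=0$ is trivial.

Suppose that $j<k$, or that $j=k$ and the $k$th piece is simple. The $k$th piece has height greater than $p_s$. So for every $u$ in the first $j$ pieces there is $i\in[u,s-1]$ with $p_i>p_s$. Hence $M(u,s+1)=M(u,s)$, and we may replace $s$ by $s+1$ in the old chain.

If $j=k$ and the $k$th piece is a ghost, then $a_j=0$, and the chain for $j-1$ works. The same applies if $j=k+1$ and $p_s$ is odd.

Finally, let $j=k+1$ and let $p_s$ be even. Then $M(u,s+1)=p_s$ for all $u\in B$. By transitivity, $s+1$ can be added to the chain from~\eqref{eq:block}.

By~\eqref{eq:merge}, merging preserves (i) and (ii). This proves the claim. The bound on the numbers follows, because no chain has more than $N$ elements.
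\end{proof}

We can now bound the memory. At the end of a round, let $y_i$ be the total length of the last $i$ units. Then $y_1\ge1$ and $y_{i+2}>(1+\theta)y_i$. So there are $O(\eta^{-1}\log N)$ pieces, and each takes $O(\log(Nd))$ bits.

\subsection{The product is large}

Let $F(x)=x^{1-\eta}$. This function is increasing and satisfies $F(x)+F(y)\ge F(x+y)$. We need a refinement of this inequality.

\begin{proposition}\label{prop:concave}
If $y>0$, $z\ge0$ and $0\le x\le\theta y$, then
\[
F(y)+F(z)+\frac{F(x)}{1+\theta}\cdot\frac{F(y)}{F(x+y+z)}\ \ge\ F(x+y+z).
\]
\end{proposition}

\begin{proof}
Both sides are homogeneous of degree $1-\eta$, so assume that $x+y+z=1$. We have $F(u)\ge u$ for $0\le u\le1$, and $F(y)\ge y(1+\eta\ln(1/y))\ge y+2\theta y(x+z)$. Therefore the left side minus $1$ is at least
\[
2\theta y(x+z)-x+(1-\theta)xy=(\theta y-x)(x+z)+\theta yz\ge0.\qedhere
\]
\end{proof}

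We say that a piece, or its map, \emph{gains $w$} if
\begin{equation}\label{eq:gain}
\max\{e+a,b\}\cdot\max\{o+a',b'\}\ge eo+w\qquad\text{for all real }e,o\ge0.
\end{equation}
Every piece gains $0$, and gains add up under composition. A simple piece gains $bb'$. For example, if its height is even, the left side of~\eqref{eq:gain} is $(e+b)\max\{o,b'\}$.

\begin{lemma}\label{lem:product}
The following statements hold throughout the algorithm.
\begin{description}
\item[\textup{(a)}] A simple piece of length $x$ has $bb'\ge F(x)$.
\item[\textup{(b)}] A compound piece of length $x$ gains $F(x)/(1+\theta)$.
\item[\textup{(c)}] After each operation in lines 1--3 we have $eo\ge F(|B|)$.
\end{description}
\end{lemma}

\begin{proof}
We use induction on the number of operations, counting the merge of two units as one operation. Statement (a) for a new simple piece follows from (c).

For (b), it suffices to show that every unit of length $x$ gains $F(x)/(1+\theta)$, since gains add up and $F$ is subadditive. For a unit with one piece this is known. Otherwise the unit is a ghost followed by a simple piece, of length $\ell$ say. This simple piece contains the block from the round in which the ghost appeared. So~\eqref{eq:light} gives $x\le(1+\theta)\ell$, and the unit gains $F(\ell)\ge F(x)/(1+\theta)$.

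We turn to (c). It holds after line~1, and line~3 cannot decrease $eo$. The removal of a simple piece preserves it by (a). The removal of a compound piece of length $x$, when $|B|=y$, makes the product at least $F(y)+F(x)/(1+\theta)$. This is at least $F(x+y)$ by~\eqref{eq:light} and Proposition~\ref{prop:concave} with $z=0$.

It remains to consider the removal of a ghost, of length $x$ say. Go back to the execution of line~3 that created it. Let $a,b,a',b'$ be the numbers of the compound piece at that time; it gained $w=F(x)/(1+\theta)$. Let $y\ge x/\theta$ be the size of the block and $(e_0,o_0)$ the pair just before that line. Put
\[
P_0=e_0o_0,\qquad P_1=(e_0+a)(o_0+a').
\]
By (c) we have $P_1\ge P_0\ge F(y)$.

In that round the pair $(e_0+a,o_0+a')$ was stored in a simple piece right after the ghost. Since then, the piece after the ghost has never taken part in a merge, for otherwise the ghost would be gone. It has been removed one or more times. Each removal but the last ended line~2, and line~4 then stored the resulting pair after the ghost again.

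Suppose that the block had size $z_i$ just before the $i$th of these removals. By (c) its product was at least $F(z_i)$. So the resulting pair dominates the stored pair in both coordinates, and its product exceeds the stored product by at least $F(z_i)$.

Put $z=\sum_iz_i$. After the ghost is removed, the block has size $x+y+z$. Let $(e,o)$ be the pair at this moment and let $P=eo$. The ghost has kept $b$ and $b'$, so
\begin{equation}\label{eq:after}
e\ge\max\{e_0+a,b\},\qquad o\ge\max\{o_0+a',b'\},\qquad P\ge P_1+F(z).
\end{equation}
Now apply~\eqref{eq:gain} for the former compound piece at the point $(e-a,o-a')$. By~\eqref{eq:after} its left side equals $P$. Also $(e-a)/e\ge e_0/(e_0+a)$, and similarly for $o$. Hence
\[
P\ge(e-a)(o-a')+w\ge P\cdot\frac{P_0}{P_1}+w.
\]
Multiplying by $P_1/P$ gives $P_1\ge P_0+wP_1/P$. Together with~\eqref{eq:after} this yields
\[
P\ge F(y)+F(z)+w\cdot\frac{F(y)}{P}.
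\]
If $P$ were smaller than $F(x+y+z)$, the right side would be at least $F(x+y+z)$ by Proposition~\ref{prop:concave}, a contradiction. So $P\ge F(x+y+z)$, as required.
\end{proof}

In the last round the block becomes $[N]$, so the output satisfies $eo\ge N^{1-\eta}$. This proves Theorem~\ref{thm:stream}.

\subsection{From chains to automata}

Consider a path $(v_1,l_1)(v_2,l_2)\dots$ and a set $U$ of at most $m$ nodes. Let $i_1<\dots<i_N$ be the first $N$ indices $i$ with $v_i\in U$, and put
\[
p_s=\max\{l_i:i_s\le i<i_{s+1}\}.
\]
These priorities can be passed to the algorithm of Theorem~\ref{thm:stream} using $O(\log d)$ additional bits. Let $(e,o)$ be its output.

\begin{proposition}\label{prop:decide}
Suppose that $N^{1-\eta}>m^2$. If the path lies in an even graph, then $e>m$. If it lies in an odd graph, then $e\le m$.
\end{proposition}

\begin{proof}
If positions $u<s$ correspond to the same node, then $M(u,s)$ is the largest priority on a closed walk. So in an odd graph the elements of an even chain correspond to distinct nodes of $U$, and $e\le m$. In an even graph we get $o\le m$ in the same way, and then $eo>m^2$ gives $e>m$.
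\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Take $U=[n]$, $m=n$, $N=\lfloor n^{2+\varepsilon}\rfloor+1$ and $\eta=\varepsilon/(2+\varepsilon)$. Then $N^{1-\eta}>n^2$ and $p_s=l_s$. The automaton runs the algorithm on the first $N-1$ priorities. It then enters an absorbing accepting state if $e>n$, and an absorbing rejecting state otherwise. Its states are described by $O(\varepsilon^{-1}\log n\log(nd))$ bits.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $t<5n$, keep for every visited node the largest priority seen since its visit, and decide at the first repeated node. This takes time $n+1$ and $O(n\log d)$ bits.

Otherwise put $m=\lfloor t/(5n)\rfloor$, and split $[n]$ into $k=\lceil n/m\rceil\le2n/m$ sets of size at most $m$. Run one copy of the algorithm for each set, with $N=2m^2+1$ and $\eta=1/\log N$. Then $N^{1-\eta}=N/2>m^2$. Within
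\[
k(N-1)+1\le4nm+1\le t
\]
letters, one of the sets is visited $N$ times. When this first happens, the automaton decides according to Proposition~\ref{prop:decide}. There are $k=O(n^2/t)$ copies. Since $\log N=O(L)$, each of them uses $O(L^2(L+\log d))$ bits.
\end{proof}

\section{Proof of Theorem~\ref{thm:mp}}

\subsection{The upper bound}

The automaton keeps the sum $S_i=l_1+\dots+l_i$. It accepts for good when $S_i>nW$, and rejects for good when $S_i<-nW$.

If the sum ever exceeds $nW$, then $S_0=0,S_1,S_2,\dots$ has a strictly increasing subsequence of length $n+1$. Two of its indices $i<j$ have $v_{i+1}=v_{j+1}$, which gives a positive loop. So no word of $\Neg_{n,W}$ is accepted. Symmetrically, no word of $\Pos_{n,W}$ is rejected. On a word of $\Pos_{n,W}$ the pairs $(v_{i+1},S_i)$ are distinct, so it is accepted within $n(2nW+1)$ letters.

\subsection{The lower bound}

Let $\A$ have $Q$ states and separate the two languages in time $t\le W/4$. Choose $T=2^h$ with $t<T\le2t$, and put $K=\lfloor n/(384h^2)\rfloor$. If $K<10$ there is nothing to prove. Otherwise we show that $20t^2nQ>2^K$, which gives the theorem. Assume the contrary.

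A \emph{marked node} is a pair $(v,m)\in[n]\times[0,2T-1]$. A sequence of marked nodes $(v_0,m_0),(v_1,m_1),\dots$ defines the word
\[
(v_0,m_1-m_0)(v_1,m_2-m_1)\dots,
\]
whose weights lie in $[-W,W]$. Let $\B$ be the automaton that reads marked nodes, remembers the last one, and runs $\A$ on this word. It has $Q'\le2TnQ+1\le5tnQ$ states, so $2TQ'\le2^K$.

It suffices to find two sequences of $T$ marked nodes that bring $\B$ to the same state, such that the marks of each node strictly increase in the first sequence and strictly decrease in the second. Indeed, the corresponding words have length $T-1\ge t$ and bring $\A$ to the same state. By staying at the last node forever, with weight $1$ or $-1$, they extend to words of $\Pos_{n,W}$ and $\Neg_{n,W}$, respectively.

We follow Section~\ref{sec:lower}. Color $[n]$ independently with
\begin{itemize}
\item main colors $y\in[0,T-1]$, each with probability $1/(96hT)$;
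\item spare colors $(j,z)\in[h]\times[0,3T-1]$, each with probability $1/(6hT)$;
\item one further color, which takes the remaining probability and is never used.
\end{itemize}
Let $I\subseteq[0,T-1]$ be a dyadic interval of level $j$. An \emph{$I$-schedule} is a sequence of marked nodes $(v_\tau,m_\tau)$, $\tau\in I$, in which every $\tau$ satisfies one of two rules.
\begin{description}
\item[\textup{(R1)}] The node $v_\tau$ has a main color $y$, occurs only once in the sequence, and $m_\tau-y\in I$.
\item[\textup{(R2)}] The node $v_\tau$ has a color $(j',z)$ with $j'\le j$. If $I'$ is the dyadic interval of level $j'$ containing $\tau$, then this node occurs only once within $I'$, and $z-m_\tau\in I'$.
\end{description}
The \emph{debt} of a schedule is the set of its nodes with main colors.

\begin{proposition}\label{prop:mpcoloring}
There is a coloring with the following properties.
\begin{description}
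\item[\textup{(a)}] At least $(h+1)K$ nodes have main colors.
\item[\textup{(b)}] Let $I$ have level $j\ge1$. Suppose that an $I$-schedule leads $\B$ from $q$ to $q'$, uses no colors of level $j$, and has a debt $D$ of size at most $2K$. Then some $I$-schedule leads $\B$ from $q$ to $q'$ and has a debt $D'\subseteq D$ of size at most $K$.
\end{description}
\end{proposition}

\begin{proof}
The expected number of nodes with main colors is $n/(96h)\ge4hK$. So (a) fails with probability at most $\exp(-5)$.

Fix $I,q,q'$. Condition on the set $V_0$ of nodes with spare colors of levels below $j$, and on their colors. Put $\sigma=\min I+\max I<2T$ and
\[
\Gamma=\{(j,y+\sigma):y\in[0,T-1]\},\qquad\rho(j,y+\sigma)=y.
\]
Then~\eqref{eq:ratio} holds. The reflection $\tau\mapsto\sigma-\tau$ preserves $I$, so
\begin{equation}\label{eq:reflect}
m-y\in I\iff(y+\sigma)-m\in I.
\end{equation}
In other words, a color from $\Gamma$ and its substitute allow the same marks.

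Consider all sequences of marked nodes, indexed by $I$ and leading from $q$ to $q'$, in which the nodes from $V_0$ satisfy (R2) and there are at most $2K$ other nodes, each occurring once. For each such sequence, put into $\F$ all patterns that are defined on exactly these other nodes and map each $v_\tau$ to some $(j,z)\in\Gamma$ with $z-m_\tau\in I$. The family $\F$ does not depend on the colors outside $V_0$.

By~\eqref{eq:reflect}, if a pattern fits, then its sequence is an $I$-schedule with the same debt. Also, every schedule in the hypothesis of (b) has a fitting pattern. By Theorem~\ref{thm:debt} and the union bound, (b) fails with probability at most $T(Q')^24^{-K}\le1/4$.
\end{proof}

Fix such a coloring $\chi$. Let $I$ have level $j$, let $q$ be a state of $\B$, and let $Y$ be a set of at least $(j+1)K$ nodes with main colors. We claim that there are a sequence
\begin{equation}\label{eq:rising}
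(v_\tau,\chi(v_\tau)+\tau),\qquad\tau\in I,\quad v_\tau\in Y,
\end{equation}
and an $I$-schedule with a debt $D\subseteq Y$ of size at most $K$, which lead from $q$ to the same state.

For $j=0$, any sequence~\eqref{eq:rising} is itself such a schedule. For $j\ge1$, treat the first half of $I$ using $Y$, and let $D_1$ be the debt. Treat the second half, from the state reached, using $Y\setminus D_1$. The two debts are disjoint, so the concatenation of the two schedules is an $I$-schedule. It uses no colors of level $j$, and Proposition~\ref{prop:mpcoloring}(b) reduces its debt to at most $K$ nodes. This proves the claim.

Apply the claim to $I=[0,T-1]$ and the initial state of $\B$. In~\eqref{eq:rising} the marks of each node strictly increase. In the schedule, nodes with main colors do not repeat. Two occurrences $\tau<\tau'$ of a node with color $(j',z)$ lie in different dyadic intervals of level $j'$. So (R2) gives $z-m_\tau<z-m_{\tau'}$, and the marks of this node strictly decrease. These are the two sequences we needed, and their existence contradicts the choice of $\A$. \qed

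\end{document}
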